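# First-order dissipative phase transition of the full multimode Bose–Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven, lossy resonator chains switch abruptly between a dim and a bright state, and the switching is usually modeled by keeping only the pumped mode. We remove this truncation. For any number of sites and at finite hopping, we prove that the steady state of the complete Lindblad equation has a sharp first-order transition in the limit of weak nonlinearity. The result holds in a neighborhood of the critical point, where we also obtain the transition line and the exponents of the phase lifetimes. On a uniformly pumped lattice these have an exact closed form for every hopping $J>0$. On an edge-pumped chain the same form holds up to $O(\gamma/J)$, with $\gamma$ the loss rate, for all $J$ above a threshold that does not depend on the nonlinearity. The proof shows that the Husimi function stays exponentially close to the law of a classical diffusion.

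## I. Introduction

An open quantum system undergoes a first-order dissipative phase transition when its steady state becomes discontinuous in a control parameter as the number of excitations diverges [1]. Two long-lived phases then compete. Mean-field theory finds both, but it cannot select one, because their weights are set by exponentially rare fluctuations.

For one Kerr resonator, the selection follows from the exact steady state [2], and the switching exponents follow from a time-reversed instanton [3]. Extensions to many-body systems rely on a hidden time-reversal symmetry [3,4], which the Bose–Hubbard chain is not known to possess. Bose–Hubbard lattices have instead been studied by discarding all modes but one [5], by a classical Langevin description near the critical point [6], and numerically [7,8].

Recently, Castillo-Moreno *et al.* observed the transition in a chain of 21 superconducting resonators [9]. Their theory postulates that a single mode is populated and neglects photon conversion. Neither step is controlled, since a small error in an exponentially small rate can move the transition or remove its sharpness. Zero-temperature switching exponents can even change by a finite amount under an arbitrarily weak perturbation [10]. To our knowledge, the transition has not been proved for a Bose–Hubbard chain with nonzero hopping.

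In this work, we prove it near the critical point. We keep every mode, every conversion term and the full quantum noise. We find that the single-mode line is exact for a uniform pump, and we bound its error for the geometry of the experiment.

Section II introduces the model. Section III states the transition theorem, Section IV gives the phase diagram, and Section V gives the lifetimes. Section VI discusses the scope of the results. The proofs are in the appendices.

## II. Chain characterization

We use the pump frame and set $\gamma=1$. The Hamiltonian is

$$
H=\sum_{j,k=1}^N(JK_{jk}-\Delta\delta_{jk})a_j^\dagger a_k-\frac U2\sum_j a_j^{\dagger2}a_j^2+\frac{\epsilon}{\sqrt h}\sum_je_j(a_j+a_j^\dagger),\tag{1}
$$

with a jump operator $\sqrt2\,a_j$ on each site. The pumped mode is a real unit vector $\varphi$ with $K\varphi=0$ and $e\cdot\varphi=1$. Its nonlinearity is $h=U/u$, where $u=1/\sum_j\varphi_j^4$. As in Ref. [9], the thermodynamic limit is $h\to0$. We take it at fixed $N$ and $J$, in two geometries.

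**Edge pump.** This is the model of Ref. [9]. The chain is open, with modes $\varphi^{(k)}_j=\sqrt{2/(N+1)}\sin(jk\vartheta)$ and $\vartheta=\pi/(N+1)$. The pump acts on site 1 and is tuned near any mode $m\ne(N+1)/2$. Thus $K$ has eigenvalues $2\cos m\vartheta-2\cos k\vartheta$, $\varphi=\varphi^{(m)}$, $e_j=\delta_{j1}/\varphi_1$ and $u=2(N+1)/3$.

**Uniform pump.** Here $-K$ is the Laplacian of a finite connected regular graph, such as a ring or a torus. We take $e_j=\varphi_j=N^{-1/2}$, so $u=N$. Up to $H\to-H$, this is the repulsive model of Refs. [5–8].

The scaled amplitudes $z_j=\sqrt h\,\alpha_j$ obey the mean-field equation

$$
\dot z_j=b_j(z)=\left(-1+i\Delta+iu|z_j|^2\right)z_j-iJ(Kz)_j-i\epsilon e_j.\tag{2}
$$

If only the pumped mode is kept, its equilibrium intensity $n$ solves

$$
F(n):=n\left[1+(\Delta+n)^2\right]=\epsilon^2.\tag{3}
$$

In the bistable region there are three roots $n_d<n_s<n_b$, the dim, saddle and bright states. They merge at $\Delta_c=-\sqrt3$, $\epsilon_c^2=8/(3\sqrt3)$, $n_c=2/\sqrt3$. The corresponding field is $z_c=\epsilon_c\varphi/(\Delta_c+n_c+i)$.

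Our three theorems hold in a window $|\Delta-\Delta_c|<\delta$, $|\epsilon-\epsilon_c|<\delta$, under the following conditions.

- For the uniform pump, $J>0$ is arbitrary, and $\delta>0$ depends on the graph and on $J$.
- For the edge pump, $J\ge J_0$, and $\delta>0$ and $J_0$ depend only on $N$ and $m$.

## III. Multi-mode phase transition

Let $Q(z)\propto\langle z/\sqrt h|\rho|z/\sqrt h\rangle$ be the Husimi probability density of all $N$ modes. We say that $Q$ concentrates at a point if the probability of every neighborhood of that point tends to one as $h\to0$.

**Theorem 1.** *Equation (2) has a critical point in the window. From it opens a wedge $\epsilon_-(\Delta)<\epsilon<\epsilon_+(\Delta)$ in which there are two stable equilibria $z_d,z_b$, with $|z_d|<|z_b|$. In the wedge there are positive $C^1$ functions $R_d,R_b$ of $(\Delta,\epsilon)$ with the following properties.*

*(a) For any steady states of the full Lindblad equation, the weights $P_d,P_b$ of small balls around $z_d,z_b$ satisfy*

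$$
P_d+P_b\to1,\qquad h\ln\frac{P_b}{P_d}\to R_b-R_d.
$$

*(b) The difference $R_b-R_d$ increases strictly with $\epsilon$. It vanishes on a single $C^1$ line $\epsilon_*(\Delta)$, which ends at the critical point.*

*(c) The scaled photon number $h\sum_j\langle a_j^\dagger a_j\rangle$ tends to $|z_d|^2$ for $\epsilon<\epsilon_*$ and to $|z_b|^2$ for $\epsilon>\epsilon_*$.*

The limiting steady state therefore jumps between two points of the $N$-mode phase space. All modes change together, as observed in Ref. [9].

The starting point is the exact equation for $Q$. It is of second order, but its diffusion matrix is indefinite, as Vogel and Risken discussed for one mode [11]. It reads $\partial_tQ=\mathcal A^*Q$, with

$$
\mathcal A=\sum_j\Big[(b_j-2ihuz_j)\partial_j+h\partial_j\bar\partial_j-\frac{ihu}{2}z_j^2\partial_j^2+{\rm c.c.}\Big].\tag{4}
$$

In real coordinates, $\mathcal A=(b+hb')\cdot\nabla+hD:\nabla^2$. For a real covector with components $p_j=(2\,{\rm Re}\,\zeta_j,-2\,{\rm Im}\,\zeta_j)$,

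$$
p\cdot Dp=\sum_j\left[2|\zeta_j|^2+u\,{\rm Im}(z_j^2\zeta_j^2)\right]\ge\sum_j(2-u|z_j|^2)|\zeta_j|^2.\tag{5}
$$

At $z_c$ we have $u|z_j|^2=2/\sqrt3$ for the uniform pump and $u|z_j|^2\le8/(3\sqrt3)$ for the edge pump. Both values are below 2. The diffusion is therefore positive near the critical point, and no term has to be dropped there.

Appendix B shows that the rest of phase space is visited far more rarely than the system switches. This makes the quantum problem exponentially close to a classical diffusion. Appendix C shows that the optimal switching paths of this diffusion lie on a two-dimensional invariant surface, where they can be found exactly.

## IV. Phase diagram

Define

$$
\Phi(n)=4\arctan(\Delta+n)-6n-2\Delta\ln n,\qquad R^0_{d,b}=\Phi(n_s)-\Phi(n_{d,b}).\tag{6}
$$

Let $\epsilon_0(\Delta)$ be the line $R_d^0=R_b^0$. Equivalently,

$$
\int_{n_d}^{n_b}\ln\frac{F(n)}{\epsilon_0^2}\,dn=0.\tag{7}
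$$

**Theorem 2.** *For the uniform pump, $R_{d,b}=R^0_{d,b}$ and $\epsilon_*=\epsilon_0$ exactly, for every $N$ and every $J>0$. For the edge pump, at fixed $\Delta<\Delta_c$ in the window and fixed $\epsilon$ in the single-mode bistable interval,*

$$
R_{d,b}=R^0_{d,b}+O(1/J),\qquad \epsilon_*=\epsilon_0+O(1/J).
$$

Equations (6) and (7) are known for a single resonator [2–4]. The new statement is that they govern the many-mode system. For the edge pump, the limit $h\to0$ is taken before $J\to\infty$, so the conversion terms act over exponentially long times.

The opposite order of limits is elementary, and it covers the whole phase diagram.

**Proposition 1.** *For the edge pump and any $\Delta$, $\epsilon$, $h$, the steady states converge as $J\to\infty$ to the single-mode steady state, with all other modes in vacuum. If $h\to0$ afterwards, the transition lies on the line (7) for every $\Delta<\Delta_c$.*

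By Theorem 2, the two limits commute near the critical point.

## V. Dynamics near the transition line

**Theorem 3.** *Take $\epsilon\ne\epsilon_*$ in the wedge, and set $R=\min(R_d,R_b)$. Prepare the coherent state at the equilibrium that the steady state does not select. At time $t=e^{\tau/h}$, the Husimi function concentrates at the initial equilibrium if $0<\tau<R$, and at the other one if $\tau>R$.*

This proves, in the window, the activated law that was used to fit the dwell times in Ref. [9]. For the uniform pump the lifetime exponent is $N\min(R^0_d,R^0_b)/U$. It is extensive in $N$ and independent of $J$. Expanding Eq. (6) along the transition line gives $R^0_{d}=R^0_b\simeq(\sqrt3/4)(\Delta_c-\Delta)^2$ near the endpoint.

## VI. Discussion and conclusion

We have proved that the Bose–Hubbard chain has a first-order dissipative transition at finite hopping, without a single-mode postulate. We have also located the transition and obtained its lifetime exponents. There is no conflict with the absence of a transition in one dimension [6,7], which concerns $N\to\infty$ at fixed $U$ and $J$.

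Our theorems are local and asymptotic. We have not computed $\delta$ or $J_0$, so we do not claim that the measured device satisfies their conditions. They do not reach the strong drives at which the longest dwell times and the multimode emission were seen. There the diffusion in Eq. (5) is no longer positive. Given the fragility found in Ref. [10], the two orders of limits may then yield different lines. Deciding whether they do is a natural next step.

## Appendix A: Mean-field flow

We write $\Theta_t$ for the flow of Eq. (2) and $B_r$ for the ball of radius $r$ around $z_c$. The set $\mathcal B=\{|z|\le L\}$ is a large fixed ball. It is forward invariant, since $d|z|/dt\le-|z|+\epsilon|e|$.

For the edge pump, constants $C$ are independent of $J$ and $h$, while $C_J$ may depend on $J$. For the uniform pump, $J$ is fixed throughout. We reduce $\delta$ and raise $J_0$ finitely many times.

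**Lemma 1.** *For each $r>0$ there are $r'<r$, $T$, $\delta$ and $J_0$ such that:*

1. *$\Theta_t(B_{r'})\subset B_{r/2}$ for all $t\ge0$;*
2. *$\Theta_t(2\mathcal B)\subset B_{r'/2}$ for all $t\ge T$;*
3. *$\|\nabla\Theta_t\|\le e^{Ct}$ on $2\mathcal B$.*

Item 3 is Gronwall's inequality, because $A=-iK$ is antisymmetric as a real matrix. We prove items 1 and 2 below, and we also determine the linearization at $z_c$.

### 1. Single mode

The equilibria are $\alpha=\epsilon/(\Delta+n+i)$. On them, the quadrature $x=-{\rm Im}\,\alpha$ equals $n/\epsilon$.

Let $B$ be the linearized drift at the critical point. Differentiating the identity $|b+i\epsilon|^2=F(|\alpha|^2)$, with $F'(n_c)=0$, shows that $\ell=\nabla x$ is a left null vector of $B$. The other eigenvalue is ${\rm tr}\,B=-2$. We also have $\partial_\epsilon\dot x=1$.

Solving $\epsilon^2=F(\epsilon x)$ gives the equilibria as a graph $\epsilon=E(x,\Delta)$. At the critical point,

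$$
E_x=E_{xx}=0,\qquad E_{xxx}=3\epsilon_c^2,\qquad E_{x\Delta}=1/\sqrt3,\qquad E_\Delta=-2/(3\epsilon_c).\tag{A1}
$$

### 2. Uniform pump

Work at the critical point and put $\psi=\sqrt N z$. Rotate the global phase so that the equilibrium is $\psi_j=\sqrt{n_c}$. With $w=\psi-\sqrt{n_c}$ and $\varrho_j=|\psi_j|^2-n_c$,

$$
\dot w=-w+i\left[(\Delta_c+n_c-JK)w+\varrho\psi\right].
$$

The bracket is the $\bar w$-gradient of $\mathcal E=\langle w,(\Delta_c+n_c-JK)w\rangle+\frac12\sum_j\varrho_j^2$. Define

$$
\mathcal V=\mathcal E+\sqrt3|w|^2=-J\langle w,Kw\rangle+n_c|w|^2+\tfrac12\sum_j\varrho_j^2\ge0.
$$

Using $2\,{\rm Re}(\bar w_j\psi_j)=\varrho_j+|w_j|^2$, we find $\dot{\mathcal V}=2J\langle w,Kw\rangle-\sum_jG_j$. With $\sigma=|\psi|^2+n_c$ on each site,

$$
G=\sigma^2+\varrho^2-2\sqrt{n_c}\left(\sigma\,{\rm Re}\,\psi+\sqrt3\varrho\,{\rm Im}\,\psi\right)\ge\sigma^2+\varrho^2-\sqrt{(\sigma^2+\varrho^2)^2-4\varrho^4}.
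$$

The inequality is Cauchy–Schwarz, combined with $4n_c|\psi|^2=\sigma^2-\varrho^2$. Hence $G>0$ if $\varrho\neq0$, and $G=2n_c|w|^2$ if $\varrho=0$.

Since $K\le0$, the point $z_c$ is globally asymptotically stable. Continuity in the parameters up to time $T$, together with the invariance of $2\mathcal B$, gives items 1 and 2.

A mode with Laplacian eigenvalue $\Lambda>0$ has a linearization with trace $-2$ and determinant $(1/\sqrt3+J\Lambda)^2-1/3>0$. It is strictly stable.

### 3. Edge pump

We use one step of averaging. Let $\mathbb A$ be antisymmetric, $X_1$ a polynomial vector field, and $\bar X$ its average under $e^{t\mathbb A}$. Dividing each nonresonant monomial by its frequency gives a polynomial $Y$ with $(\nabla Y)\mathbb Aw-\mathbb AY=X_1-\bar X$. The substitution $w\to w+Y(w)/J$ then transforms

$$
J\mathbb Aw+X_1\quad\text{into}\quad J\mathbb Aw+\bar X+\mathcal R_J/J.\tag{A2}
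$$

On bounded sets, $\mathcal R_J$ and its derivatives are bounded uniformly in $J$. Applied to Eq. (2), this gives $\Theta_t=e^{JtA}\bar\Theta_t+O(1/J)$ over bounded times, where $\bar\Theta_t$ is the averaged flow.

Four modes are coupled only if their signed wave numbers $q_i=\pm k_i\vartheta$ satisfy $q_1+q_2\equiv q_3+q_4 \pmod{2\pi}$ for some choice of signs. In that case

$$
\cos q_1+\cos q_2-\cos q_3-\cos q_4=-4\cos\tfrac{q_1+q_2}2\,\sin\tfrac{q_3-q_2}2\,\sin\tfrac{q_1-q_3}2.
$$

A resonant term is therefore either a Kerr term, or it converts one pair $(k,\bar k)$ into another, where $\bar k=N+1-k$. Both types conserve the total number and the difference of occupations of $m$ and $\bar m$. The averaged pump acts only on mode $m$. In terms of mode amplitudes, the quantity

$$
M=\sum_{k\ne m}|z^{(k)}|^2+|z^{(\bar m)}|^2\tag{A3}
$$

thus obeys $\dot M=-2M$ under $\bar\Theta_t$.

The amplitude $z^{(m)}$ follows the single-mode equation up to an error $C\sqrt M$. Take $\mathcal V$ from the previous subsection with $N=1$. For large $C'$, the function $\mathcal V(z^{(m)})+C'\sqrt M$ is a strict Lyapunov function on $2\mathcal B$ at the critical point. The isometry $e^{JtA}$ fixes $z_c$, so items 1 and 2 follow as before. The decay of $M$ also shows that the other modes have eigenvalues with real part $-1$. ∎

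## Appendix B: Reduction to a diffusion

The Lindblad semigroup preserves the trace, by the criterion of Ref. [12] applied to the total photon number. Equation (4) follows from the rules $a^\dagger\rho\to\bar\alpha Q$ and $a\rho\to(\alpha+\partial_{\bar\alpha})Q$ and their conjugates. We use it against smooth, compactly supported test functions.

Fix $r$ so that $D$ is uniformly positive on $B_{2r}$, and take $r'$ and $T$ from Lemma 1. Below, $Q_t$ is either stationary or starts from a coherent state centered in $B_{r'/2}$. We write $Q_t(\Omega)$ for the probability of a set $\Omega$.

### 1. Tails

For $g_0=e^{|z|^2/2h}$, the Kerr and hopping terms cancel, and

$$
\mathcal Ag_0=\frac{g_0}{2h}\left(-|z|^2-2\epsilon\,e\cdot{\rm Im}\,z+2Nh\right)\le-g_0+e^{C/h}.
$$

Let $\beta$ be concave, increasing and eventually constant. Since $\nabla g_0\cdot D\nabla g_0\ge0$, we have $\mathcal A\beta(g_0)\le\beta'(g_0)\mathcal Ag_0$. Letting $\beta'$ increase to 1 gives

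$$
\int g_0Q_t\le e^{C/h}\qquad\text{for all }t.\tag{B1}
$$

This bound also gives the existence of a steady state, by time averaging. We choose $L$ so that $Q_t(\mathcal B^c)\le e^{-2/h}$.

**Lemma 2.** *There is $c>0$, independent of $J$ and of the point in the window, such that $Q_t(B_r^c)\le e^{-c/h}$ for all $t$ and small $h$.*

*Proof.* Let $0\le g\le1$ be smooth, equal to 0 on $B_{r/2}$ and to 1 outside $B_r$. For $0\le t\le\tau\le T$, put $g_t=g\circ\Theta_{\tau-t}$. Then $(\partial_t+b\cdot\nabla)g_t=0$, and $|\nabla g_t|\le C$ on $2\mathcal B$. For $0<\theta\le1$,

$$
(\partial_t+\mathcal A)e^{\theta g_t/h}\le(C\theta^2/h+C_J)\,e^{\theta g_t/h}\quad\text{on }2\mathcal B.
$$

Multiply by a cutoff $\chi_L$ equal to 1 on $\mathcal B$ and supported in $2\mathcal B$. Its derivatives contribute at most $C_Je^{(\theta-2)/h}$ after integration against $Q$. Gronwall's inequality gives

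$$
\int\chi_Le^{\theta g/h}Q_{s+\tau}\le C_Je^{C\theta^2/h}\Big[1+\int\chi_Le^{\theta g\circ\Theta_\tau/h}Q_s\Big].
$$

If $\tau=T$, then $g\circ\Theta_\tau=0$ on $2\mathcal B$, and the bracket is at most 2. For earlier times take $s=0$. Then $g\circ\Theta_\tau=0$ on $B_{r'}$, and the Gaussian $Q_0$ has mass at most $e^{-r'^2/5h}$ outside that ball. The bracket is at most 3 if $\theta\le r'^2/5$.

In both cases $Q(\mathcal B\setminus B_r)\le C_Je^{(C\theta^2-\theta)/h}$. Taking $\theta$ small proves the claim. ∎

### 2. Comparison

Compactify phase space to a sphere. Keep the drift on $2\mathcal B$, and extend it so that it points inward and has one repelling zero at infinity. Keep $D$ on $B_{2r}$, and extend it to a positive matrix that does not depend on $J$.

This defines a diffusion with generator $\tilde{\mathcal A}$, transition kernel $\mathcal P_t$ and stationary law $\mu$. The large-deviation action of a path is [13]

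$$
I=\frac14\int(\dot z-b)\cdot D^{-1}(\dot z-b)\,dt.
$$

Let $\chi$ be a cutoff equal to 1 on $B_r$ and supported in $B_{2r}$.

**Lemma 3.** *For small $h$, every stationary $Q$ satisfies $\|Q-\mu\|_1\le e^{-c/6h}$. For the coherent initial states, $\|Q_t-(\chi Q_0)\mathcal P_t\|_1\le e^{-c/6h}$ for all $t\ge0$.*

*Proof.* The function $\chi Q_t$ solves the forward equation of $\tilde{\mathcal A}$ with the source $Q_t\mathcal A\chi-2h\,{\rm div}(Q_tD\nabla\chi)$, which vanishes on $B_r$.

To bound $\nabla Q$, use the rule for $a\rho$ and the inequality

$$
|\langle\alpha|a_j\rho|\alpha\rangle|^2\le\langle\alpha|\rho|\alpha\rangle\,\langle\alpha|a_j\rho a_j^\dagger|\alpha\rangle.
$$

Equation (B1) gives $h\langle a_j^\dagger a_j\rangle\le C$. Cauchy–Schwarz then yields $h\int_{B_{2r}\setminus B_r}|\nabla Q|\le C\,Q(B_r^c)^{1/2}$. By Lemma 2 and Duhamel's formula,

$$
\|Q_{s+t}-(\chi Q_s)\mathcal P_t\|_1\le C_J(1+t)\,e^{-c/2h}.\tag{B2}
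$$

Next we bound the mixing time. Every point of the sphere is joined to $\Theta_1(z_c)$ by a path of one common duration and of action at most $c/16$. The path has three parts:

- It leaves the repelling point, if necessary, at arbitrarily small cost.
- It follows the flow to a point $z\in B_\eta$, which Lemma 1 allows for any $\eta>0$.
- It follows $(1-t)\Theta_t(z)+t\Theta_t(z_c)$ for $0\le t\le1$.

On the last part, the linear hopping term cancels from $\dot z-b$. Its cost is thus at most $C\eta^2$, and we take $\eta$ small.

By the large-deviation lower bound [13], for any $\eta'>0$ the diffusion arrives within $\eta'$ of the endpoint with probability at least $e^{-c/12h}$. In the variables $z/h$ and $t/h$, the generator is uniformly elliptic with bounded coefficients. The Gaussian lower bound on its kernel [14] lets us cover the remaining distance in $\lceil\eta'/h\rceil$ steps of length and duration $h$. Each step has probability bounded below, and the last has a density bounded below on a ball of radius $h$. This costs a factor $e^{-C_J\eta'/h}$.

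For small $\eta'$ we obtain a bounded time $T_*$ and a probability measure $\mu_0$ with $\mathcal P_{T_*}(z,\cdot)\ge e^{-c/8h}\mu_0$ for all $z$. Hence

$$
\|\mathcal P_t(z,\cdot)-\mu\|_1\le2(1-e^{-c/8h})^{\lfloor t/T_*\rfloor}.\tag{B3}
$$

Put $t_h=e^{c/4h}$. For $t\le t_h$, the time-dependent claim is Eq. (B2). For stationary states and for later times, apply Eqs. (B2) and (B3) over the last interval of length $t_h$. ∎

## Appendix C: Activation barriers

Reduction to a soft mode near a bifurcation is a standard idea in classical activation theory [15]. Here we need an exact version that is uniform in $J$.

### 1. Center manifold

Minimizers of $I$ follow the Hamiltonian flow $X$ of $\mathcal H(z,p)=b\cdot p+p\cdot Dp$. Along them $\dot z=b+2Dp$ and $I=\int p\cdot Dp\,dt$. The subspace $p=0$ is invariant and carries the mean-field flow.

Let $\Sigma$ be the subspace where both $z$ and $p$ lie in the pumped mode.

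For the uniform pump, $\Sigma$ is invariant, and $X$ restricts to the single-mode system on it.

For the edge pump, apply Eq. (A2) with $\mathbb A={\rm diag}(A,A)$. The substitution preserves $p=0$. The averaged field leaves $\Sigma$ invariant, because $\Sigma$ is the fixed set of $e^{t\mathbb A}$, and it equals the single-mode field there. We treat the factor $1/J$ in front of $\mathcal R_J$ as an independent parameter $\nu$.

Linearize at $(z_c,0)$, at the critical parameters and $\nu=0$. The eigenvalues are those found in Appendix A, together with their negatives. The center space is therefore two-dimensional and lies in $\Sigma$. The term $J\mathbb A$ only multiplies the linear propagator by a commuting isometry, so the exponential bounds on the propagator do not depend on $J$.

We use the center-manifold theorem in the following form [16]. After a radial cutoff of the nonlinearity, there is a unique invariant graph over the center space consisting of orbits with bounded hyperbolic part. It contains every complete orbit that stays in a small ball. For any fixed $k$ it is $C^k$, jointly in the parameters. The radius of the ball and the $C^k$ bounds depend only on the exponential bounds and on the derivatives of the nonlinearity.

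By uniqueness, this manifold is the single-mode one for the uniform pump. For the edge pump it is the single-mode one at $\nu=0$. At $\nu=1/J$, it differs from the single-mode one by $O(1/J)$, together with any fixed number of derivatives.

Let $v\in\mathbb C\varphi$ be the right null vector of $B$, with $\ell\cdot v=1$. As coordinates on the manifold we take $x=-{\rm Im}(\varphi\cdot z)$ and $\xi=v\cdot p$. The hopping term enters neither $\dot x$ nor $\dot\xi$. The invariant subspace $p=0$ meets the manifold in the curve $\xi=0$, so we can write

$$
z=Z(x,\xi),\quad p=\xi\,\Pi(x,\xi),\quad \dot x=f(x)+\xi\kappa_1(x,\xi),\quad\dot\xi=\xi\kappa_2(x,\xi).
$$

Below, $\approx$ means equality up to an error that is arbitrarily small once the ball, $\delta$ and (for the edge pump) $1/J$ are small. The linearization gives

$$
Z_x\approx v,\quad\Pi\approx\ell,\quad\kappa_1\approx2d,\quad\kappa_2\approx0,\quad f\approx f_x\approx0,\quad f_\epsilon\approx1,
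$$

where $d=\ell\cdot D(z_c)\ell>0$.

By Lemma 1, every limit set of the mean-field flow lies on the curve $\xi=0$, so it is a zero of $f$. The zeros form a graph $\epsilon=E(x,\Delta)$. The inequalities $E_{xxx}>0$, $E_{x\Delta}>0$ and $|E_\Delta|<1$ persist from Eq. (A1).

Thus $E_x$ is strictly convex in $x$, and its minimum increases with $\Delta$. The minimum vanishes at one detuning, which defines the critical point. Below that detuning, the two extrema of $E$ bound the wedge. In the wedge $f$ has three simple zeros $x_d<x_s<x_b$, with $f<0$ on $(x_d,x_s)$ and $f>0$ on $(x_s,x_b)$. Since $d|Z|^2/dx\approx\epsilon_c>0$ on $\xi=0$, we have $|z_d|<|z_b|$.

### 2. Zero-energy orbits

On the manifold, the identity $\mathcal H=p\cdot\dot z-p\cdot Dp$ gives

$$
\mathcal H=\xi\left(f\,\Pi\cdot Z_x+\xi\tilde d\right),\qquad\tilde d=\kappa_1\Pi\cdot Z_x+\kappa_2\Pi\cdot Z_\xi-\Pi\cdot D\Pi\approx d.
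$$

By the implicit function theorem, the zero-energy set consists of two curves. One is $\xi=0$. The other is $\xi=-f(x)\omega(x)$, with a smooth $\omega\approx1/d$.

On the second curve, $\dot x=-f\,(\omega\kappa_1-1)$, where $\omega\kappa_1-1\approx1$. This curve therefore carries orbits from $z_d$ and from $z_b$ to the saddle $z_s$. Along it,

$$
p\cdot dz=-fW\,dx,\qquad W=\omega\,\Pi\cdot\left[Z_x-(f\omega)_xZ_\xi\right]\approx1/d.
$$

At zero energy $I=\int p\cdot dz$, so the actions of the two orbits are

$$
R_d=-\int_{x_d}^{x_s}fW\,dx,\qquad R_b=\int_{x_s}^{x_b}fW\,dx.\tag{C1}
$$

Both are positive, and both are uniformly small when the window is small.

**Lemma 4.** *Let $V(z,z')$ be the infimum of $I$ over all paths from $z$ to $z'$. Then $V(z_d,z_b)=R_d$ and $V(z_b,z_d)=R_b$.*

*Proof.* The orbit from $z_d$ to $z_s$, followed by free relaxation to $z_b$, shows that $V(z_d,z_b)\le R_d$. For the reverse bound, take minimizers of duration $T'\to\infty$. Their actions decrease to $V(z_d,z_b)$, so they are small.

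These minimizers stay in the small ball of the center-manifold theorem. Indeed, over a time $T$ a path deviates from the flow by at most $C\sqrt I$. Items 1 and 2 of Lemma 1, applied with a smaller radius, then confine $z$. Moreover $\int|p|^2dt\le CI$ and $\big|d|p|/dt\big|\le C(|p|+|p|^2)$, so $\sup|p|$ is small too.

At some time $|p|^2\le CI/T'$, so the conserved energy tends to zero. At both endpoints $b=0$ and $\mathcal H=p\cdot Dp$, so the endpoint momenta tend to zero.

Fix $x_*\in(x_d,x_s)$, and put the origin of time at the first passage through $x=x_*$. There $\dot x\ge0$. Both endpoints approach equilibria of $X$, so they recede to infinite times.

A subsequence thus converges to a complete zero-energy orbit in the small ball, which must lie on the center manifold. It cannot lie on $\xi=0$, where $\dot x=f(x_*)<0$. It is therefore the orbit from $z_d$ to $z_s$, and Fatou's lemma gives $V(z_d,z_b)\ge R_d$. The other direction is identical. ∎

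### 3. Proof of Theorems 1 and 3

We use two results of Freidlin and Wentzell [13, Ch. 6, §§4 and 6]. Consider a nondegenerate small-noise diffusion on a compact manifold. Suppose that the limit sets of its flow are finitely many equilibria, exactly two of which, $z_1$ and $z_2$, are stable.

- The stationary weights of small balls around them satisfy $\mu_1+\mu_2\to1$ and $h\ln(\mu_2/\mu_1)\to V(z_2,z_1)-V(z_1,z_2)$.
- Let $V(z_1,z_2)<V(z_2,z_1)$, and start the process near $z_1$. At time $e^{\tau/h}$, with probability tending to one, it is near $z_1$ if $0<\tau<V(z_1,z_2)$, and near $z_2$ if $\tau>V(z_1,z_2)$.

Reduce the window so that $R_d,R_b<c/12$. This does not change $c$. Both stationary weights are then exponentially larger than the error in Lemma 3. Lemmas 3 and 4 give Theorem 1(a) and Theorem 3.

For Theorem 1(b), note that $f$ vanishes at $x_d$ and $x_b$. Equation (C1) gives

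$$
\partial_\epsilon(R_b-R_d)=\int_{x_d}^{x_b}(f_\epsilon W+fW_\epsilon)\,dx>0,
$$

because $f_\epsilon W\approx1/d$, $f\approx0$ and $W_\epsilon$ is bounded. At $\epsilon_-$ we have $R_b=0<R_d$, and at $\epsilon_+$ we have $R_d=0<R_b$. There is thus exactly one zero, which is $C^1$ in $\Delta$ by the implicit function theorem.

Theorem 1(c) follows from $h\sum_j\langle a_j^\dagger a_j\rangle=\int|z|^2Q-Nh$ and the tail bound (B1). ∎

## Appendix D: Single-mode limit

### 1. Proof of Theorem 2

For the uniform pump, $f$ and $W$ equal their single-mode values. For the edge pump, they differ from them by $O(1/J)$. The zero of $R_b-R_d$ is simple, so it also moves by $O(1/J)$. It remains to evaluate Eq. (C1) for one mode, which we do with the time-reversed path of Ref. [3].

The substitution $\alpha=z-\bar\zeta$ is canonical, since it changes $p\cdot dz$ by $d|\zeta|^2$. It gives

$$
\mathcal H=2\,{\rm Re}\left[\zeta\,b(\alpha)+\tfrac i2\alpha^2\zeta^2\right].
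$$

This vanishes on the graph

$$
\zeta=\frac{2i\,b(\alpha)}{\alpha^2}=\partial_\alpha\Psi,\qquad\Psi=-2|\alpha|^2-4\,{\rm Re}\left[(\Delta+i)\ln\alpha+\frac\epsilon\alpha\right].
$$

A gradient graph inside an energy level is invariant. On this one, $\dot\alpha=b+i\alpha^2\zeta=-b(\alpha)$. The reversed relaxation paths thus lift to small complete orbits with $\zeta\ne0$, which are the orbits of Appendix C.

Their actions are differences of $\Psi$, because $\zeta=0$ at both ends. Inserting $\alpha=\epsilon/(\Delta+n+i)$ gives $\Psi=\Phi(n)+{\rm const}$, which proves Eq. (6). Integration by parts shows that $2\int\ln[F(n)/\epsilon^2]\,dn$, taken between two roots of Eq. (3), equals the difference of $\Phi$. This gives Eq. (7). ∎

### 2. Proof of Proposition 1

At fixed $h$, the bound (B1) holds uniformly in $J$ for any $\Delta$ and $\epsilon$. The steady states therefore have trace-norm limit points as $J\to\infty$, with convergence of all moments.

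Divide the stationary moment equations by $J$. In the limit, every nonresonant monomial in the mode operators has zero mean. In the equation for an observable that commutes with the hopping, only the resonant terms of $H$ then survive.

For the operator version of Eq. (A3), this gives $\langle M\rangle=0$, so the other modes are in vacuum. For polynomials in the pumped mode, it gives the single-mode stationary equations. Moments determine the state by Eq. (B1), so the limit is the unique single-mode steady state [2,17].

In that state [2], $\langle a^\dagger a\rangle=\frac12\sum_kkw_k/\sum_kw_k$, where

$$
\frac{w_{k+1}}{w_k}=\frac{\epsilon^2}{(n+h/2)\left[1+(\Delta+n)^2\right]},\qquad n=\frac{hk}2.
$$

Hence $h\ln(w_k/w_0)\to-2\int_0^n\ln[F(n')/\epsilon^2]\,dn'$. The global maximum passes from $n_d$ to $n_b$ on the line (7). ∎

## References

[1] F. Minganti, A. Biella, N. Bartolo, and C. Ciuti, Phys. Rev. A **98**, 042118 (2018).

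[2] P. D. Drummond and D. F. Walls, J. Phys. A **13**, 725 (1980).

[3] L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen, and A. McDonald, arXiv:2507.18714.

[4] D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.

[5] W. Casteels, R. Fazio, and C. Ciuti, Phys. Rev. A **95**, 012128 (2017).

[6] M. Foss-Feig *et al.*, Phys. Rev. A **95**, 043826 (2017).

[7] F. Vicentini, F. Minganti, R. Rota, G. Orso, and C. Ciuti, Phys. Rev. A **97**, 013853 (2018).

[8] D. Huybrechts and M. Wouters, arXiv:2008.07316.

[9] C. Castillo-Moreno, T. Sépulcre, T. Hillmann, K. R. Amin, M. Kervinen, and S. Gasparinetti, arXiv:2508.20116.

[10] L. Guo, V. Peano, M. Marthaler, and M. I. Dykman, Phys. Rev. A **87**, 062117 (2013).

[11] K. Vogel and H. Risken, Phys. Rev. A **39**, 4675 (1989).

[12] A. M. Chebotarev and F. Fagnola, J. Funct. Anal. **153**, 382 (1998).

[13] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

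[14] D. G. Aronson, Bull. Amer. Math. Soc. **73**, 890 (1967).

[15] M. I. Dykman and M. A. Krivoglaz, Physica A **104**, 480 (1980); R. Graham and T. Tél, Phys. Rev. A **35**, 1328 (1987).

[16] A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).

[17] D. Nigro, J. Stat. Mech. (2019) 043202.
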